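# A gap in the dynamical exponents of one-dimensional Markov dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study translation invariant, finite range Markov dynamics on a chain of classical or quantum spins, and the time $\tau(n)$ that a block of $n$ sites needs to forget the initial state. We prove that the growth exponent of $\tau(n)$ is either zero or at least one. We assume neither reversibility, nor monotonicity, nor positivity of the rates, and nothing about the invariant state. The generators with exponent zero form an open set. Under a local irreducibility condition, exponent zero implies $\tau(n)=O(\log n)$.

## 1. Introduction

Spin systems with local Markov dynamics show two familiar kinds of relaxation. Away from a phase transition, a block of length $n$ reaches equilibrium in a time of order $\log n$. At a critical point the time grows like $n^z$, and $z$ is called the dynamical exponent.

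Since information travels at finite speed, one expects that no exponent between $0$ and $1$ can occur. The usual argument is that correlations at distance $n$ take a time of order $n$ to build up. This argument presupposes that slow relaxation leaves a trace in the invariant state, which need not be the case. For example, spatially inhomogeneous nearest neighbor systems can have any exponent in $(0,1)$ while their invariant measure is uniform (Remark 2.1).

In this paper we show that, in one dimension, translation invariance alone excludes these exponents. We work with generators of the form

$$L=\sum_{x\in\mathbb Z}L_x,\qquad L_x(X)=i[H_x,X]+\sum_j\Big(V_{x,j}^*XV_{x,j}-\tfrac12\{V_{x,j}^*V_{x,j},X\}\Big).\tag{1.1}$$

The matrices $H_x=H_x^*$ and $V_{x,j}$ act on the sites $x,x+1$ and are translates of $H_0$ and $V_{0,j}$. After grouping sites, this class contains every translation invariant, finite range interacting particle system on $\mathbb Z$ with finitely many spin values.

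Let $\tau(n)$ be the time after which the state of a block of $n$ sites is independent of the initial state, up to a fixed error. The error is measured in the completely bounded norm, which for particle systems amounts to total variation. Set

$$z(L)=\limsup_{n\to\infty}\frac{\log\tau(n)}{\log n}.$$

Our main result, Theorem 5.1, is that every generator (1.1) satisfies

$$z(L)=0\qquad\text{or}\qquad z(L)\ge1,\tag{1.2}$$

and that the first alternative is an open condition on $L$. In the last section we add an irreducibility condition, satisfied for instance by all particle systems with positive rates. We show that the first alternative then means logarithmic mixing, both on the line and on rings.

Results that exclude intermediate rates of convergence are known under structural assumptions. For attractive spin systems on $\mathbb Z^d$, Holley [11] proved that convergence faster than $t^{-d}$ is exponential; see also [1]. For reversible dynamics, relaxation is tied to spatial mixing of the Gibbs measure [13, 21], and the bound $z\ge2$ is proved in [14] under an assumption of power law correlations. For general spin flip systems, Maes and Shlosman [12] gave constructive criteria for exponential ergodicity. We know of no earlier result like (1.2) for general dynamics, even in the classical case.

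The openness in (1.2) bears on a related question. Rapid mixing is known to make local expectations stable under weak perturbations [6], and for ferromagnetic Glauber dynamics exponential relaxation itself persists [5]. Montañà-López, Roos, Stengele, Capel and Trivedi [15] ask when rapid mixing is stable, and show that arbitrarily weak local perturbations can destroy it. By Theorem 5.1, a weak perturbation within the class (1.1) cannot turn a polylogarithmic $\tau(n)$ into a power of $n$.

The main obstacle is that information may disappear from all blocks of one size and survive in larger blocks. To control this, we prove that if $z(L)<1$, then the boundary of an observable supported on a *half-line* recedes under the evolution, at a speed much larger than the speed of propagation (Theorem 4.1).

For this we run the dynamics over two consecutive time intervals. After the first, the state of a long block can be replaced by a fixed one. During the second, everything to the left of a given site can be obtained from a single auxiliary system, whose mutual information with the block is small compared with any power of the length. Some stretch of the block then adds almost no information, and can be reconstructed from the sites preceding it. Its position does not depend on the initial state, so translation invariance allows us to put it anywhere. Once Theorem 4.1 is available, the same mutual information turns out to be bounded, and an induction on scales gives $z(L)=0$.

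Locating a stretch on which mutual information saturates is an idea from the proofs of area laws by Hastings [10] and by Brandão and Horodecki [3]. An area law with a logarithmic correction is derived from rapid mixing in [2], and recovery maps are used to rebuild many-body states in [4]. Rebeschini and van Handel [19] combine the entropy chain rule with translation invariance in nonlinear filtering. We cannot rely on exponential decay of conditional mutual information: it holds for frustration-free rapidly mixing generators [20], but fails in general [17].

We do not know whether (1.2) holds in higher dimensions, or for quantum systems in the trace norm without an ancilla. We also do not know whether $z(L)=0$ implies $\tau(n)=O(\log n)$ without irreducibility.

## 2. Notation and assumptions

Fix $q\ge2$. For $S\subset\mathbb Z$, let $\mathcal A_S$ be the $C^*$-algebra $\bigotimes_{x\in S}M_q(\mathbb C)$, and let $\mathcal A=\mathcal A_{\mathbb Z}$. All intervals are intervals of integers, and $I^r$ is the $r$-neighborhood of $I$.

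An *observable* is an element of $\mathcal A\otimes\mathcal B$, where $\mathcal B$ is an arbitrary matrix algebra on which the dynamics does not act. It is *supported in* $S$, or *trivial on* $S^c$, if it belongs to $\mathcal A_S\otimes\mathcal B$. For a linear map $\Phi$ we put

$$\|\Phi\|_S=\sup\{\|\Phi X\|:\ \|X\|\le1,\ X\text{ supported in }S\},\qquad\|\Phi\|=\|\Phi\|_{\mathbb Z},$$

the supremum being taken over $\mathcal B$ as well.

A *channel* is a unital completely positive map. The normalized partial trace over $S$ is a channel, denoted by $E_S$, and $E=E_{\mathbb Z}$. If $\rho$ is a state, $\rho\Phi$ is its composition with $\Phi$ and $\rho_S$ is its restriction to $\mathcal A_S$. The norm on functionals is the trace norm.

A *generator* $M$ is a sum of terms $M_x$ as in (1.1), not necessarily translation invariant, with $\|M_x\|\le1$. Its semigroup is $P_t^M$, and $P_t^{M,S}$ is the semigroup obtained by keeping only the bonds $\{x,x+1\}$ contained in $S$. The letter $L$ always denotes a translation invariant generator. We write $P_t=P_t^L$ and $|M-L|=\sup_x\|M_x-L_x\|$. Define

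$$\delta_M(n,t)=\sup\big\{\|(1-E)P_t^M\|_I:\ I\text{ an interval},\ |I|\le n\big\},\qquad\delta=\delta_L.$$

This compares the evolution of an arbitrary initial state with that of the tracial state. We let $\tau(n)$ be the least positive integer $t$ such that $\delta(n,t)\le1/2$, with $\tau(n)=\infty$ if there is none.

**Hypothesis 1.** We have $z(L)<1$.

The next condition is used only in Section 6. For a finite interval $I$, let $\mathcal N_I$ be the algebra generated by the identity and by the operators $V_{x,j}$ of the bonds in $I$, without their adjoints.

**Hypothesis 2.** Every finite interval $J$ is contained in a finite interval $I$ such that $\mathcal A_J\subset\operatorname{span}\{V^*W:V,W\in\mathcal N_I\}$.

**Remark 2.1.**

1. Consider a particle system in which the configuration of a bond jumps from $\xi$ to $\xi'$ at rate $c(\xi,\xi')$. Take $H_x=0$ and the operators $\sqrt{c(\xi,\xi')}\,|\xi'\rangle\langle\xi|$, and add the operators $\sqrt\lambda\,|\xi\rangle\langle\xi|$ for some $\lambda>0$. The added terms commute with the generator and remove off-diagonal entries at rate $\lambda$. Hence, up to $O(ne^{-\lambda t})$, $\delta(n,t)$ is the largest $\ell^1$ distance between the law of a block started from an arbitrary configuration and its law started from the uniform measure.

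2. For such a system, Hypothesis 2 holds whenever any two configurations of a long interval can be led to a common one by jumps inside the interval. This is the case if the rates are positive. Hypothesis 2 also holds for quantum generators that include depolarization or amplitude damping at every site.

3. Let neighboring $\pm1$ spins be flipped in pairs at a constant rate. The parities of the numbers of flips on different bonds are independent and become uniform exponentially fast, so $\tau(n)=O(\log n)$. Hypothesis 2 fails, and on a ring the product of all spins is conserved. Sections 3–5 cover such systems.

4. Translation invariance is necessary for (1.2). Partition $\mathbb Z$ into intervals of lengths $2^k$, one for each $k\ge1$, and allow pair flips only inside these intervals. In the $k$th interval, also flip one chosen spin at a rate proportional to $2^{-ak}$. The product of the spins in that interval relaxes in a time of order $2^{ak}$, and $\tau(n)$ is of order $n^a$.

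We need a version of the Lieb–Robinson bound [16, 18] that allows arbitrary operations outside an interval.

**Lemma 2.2.** *Let $J=(x,y)$ be a possibly unbounded interval, and let $r\ge0$ be an integer with $y-x>2r$. Let $M$ have finitely many nonzero terms. Let $\Phi_t$ be obtained by running $P^M$ for a time $t$, interrupted at finitely many prescribed times by channels that do not act on the sites of $J$. Define $\Phi_t^r$ in the same way, after deleting the bonds contained in $[x+r,y-r]$. If $X$ is trivial on $J$, then $\Phi_t^rX$ is trivial on $(x+r,y-r)$ and*

$$\|\Phi_tX-\Phi_t^rX\|\le e^{6t-r}\|X\|.$$

*Proof.* No remaining bond touches $(x+r,y-r)$, which gives the first assertion. Let $b_r(t)$ be the best constant in the second, over all such evolutions.

A term of $M$ annihilates every observable that is trivial on its bond. So only the two extreme deleted bonds contribute to Duhamel's formula for $\Phi_tX-\Phi_t^rX$, and in particular $b_0(t)\le2t$. For $r\ge1$, these two terms annihilate $\Phi_s^{r-1}X$, while $\|\Phi_s^rX-\Phi_s^{r-1}X\|\le b_{r-1}(s)\|X\|$. Therefore $b_r(t)\le2\int_0^tb_{r-1}(s)\,ds$, and

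$$b_r(t)\le\frac{(2t)^{r+1}}{(r+1)!}\le e^{2et-r-1}.\qquad\square$$

In particular, the semigroups on the infinite chain exist as limits of finite ones, and for every interval $I$,

$$\|P_t^M-P_t^{M,I^r}\|_I\le2e^{6t-r}.\tag{2.1}$$

Under Hypothesis 1 we fix a number $a$ with $z(L)<a<1$. Then there is $c>0$ such that, for large $n$,

$$\delta(n,t)\le e^{-n^c},\qquad t\ge n^a.\tag{2.2}$$

Indeed, the identity $(1-E)P_{t+s}=(1-E)P_t(1-E)P_s$ gives $\delta(n,t+s)\le2\delta(n,s)$. If $X$ is supported in $I$ and $|I|\le n$, we can project $(1-E)P_sX$ onto the observables supported in $I^n$. By (2.1), the same identity then gives

$$\delta(n,s+\tau(3n))\le\tfrac12\delta(n,s)+8e^{6s-n}.$$

Iterating this $\lfloor n^a/\tau(3n)\rfloor$ times proves (2.2). The argument also shows that the conditions $z(L)<1$ and $z(L)=0$ are unaffected by grouping sites or rescaling time.

Finally, we recall three facts about finite-dimensional systems. We write $I(Z:A)$ for mutual information, with natural logarithms, and $I(Z:B\mid A)=I(Z:AB)-I(Z:A)$.

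**(F1)** (Uhlmann's theorem; see [22].) Let $\Omega$ and $\Omega'$ be pure states of $ZG$ and $Z'G$ with $\|\Omega_G-\Omega'_G\|\le\eta$. After enlarging $Z'$ if necessary, there is an isometry from $Z$ into $Z'$ that takes $\Omega$ to within $2\sqrt\eta$ of $\Omega'$.

**(F2)** (Fawzi and Renner [9].) For every state $\Omega$ of $ZAB$ there is a channel $R$, from the observables of $AB$ to those of $A$, such that $|\Omega(X-RX)|\le2I(Z:B\mid A)^{1/2}\|X\|$ for all observables $X$ of $ZAB$.

**(F3)** If $B$ is a set of sites, then $0\le I(Z:B\mid A)\le2|B|\log q$. If $B$ is one site and the state is within $\eta$ of a product of a state of $Z$ and a state of $AB$, then $I(Z:B\mid A)\le C\sqrt\eta$, where $C$ depends only on $q$. The last assertion follows from the Alicki–Fannes–Winter inequality [23].

## 3. A priori bounds for an auxiliary state

Let $N,T$ be positive integers with $14T\le N$, let $\Lambda=[-N,N]$, and let $\varrho$ be a state of $\mathcal A_\Lambda$. Put

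$$L^-=\sum_{-N\le x\le0}L_x,\qquad L^+=\sum_{1\le x<N}L_x,\qquad h=2^{-N}.$$

Since $\|[L^-,L^+]\|\le2$, for every integer $t\le T$ we have

$$\big\|(e^{hL^-}e^{hL^+})^{t/h}-P_t^{L,\Lambda}\big\|\le Th\le e^{-T}.\tag{3.1}$$

The same estimate holds if $L^-$ is replaced by any generator on the bonds to the left of site $1$.

Start from a purification of $\varrho$. Apply alternately Stinespring isometries for $e^{hL^-}$ and $e^{hL^+}$, $T/h$ times each, with a new ancilla every time. We call these the left and the right ancillas. The result is a pure state $\Omega$ of two systems:

- $G$, made of the sites in $[1,N]$ and the right ancillas;
- $Z$, made of the sites in $[-N,0]$, the left ancillas and the purifying system.

We define

$$f(m)=I(Z:[1,m])_\Omega,\qquad1\le m\le N.$$

This function is nondecreasing by (F3). Our first lemma shows that a small increment of $f$ gives one recovery channel for a whole class of initial states and generators. The use of purifications in its proof is close to that in [8].

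**Lemma 3.1.** *Let $1\le m<m'\le N/2$ and $\Delta=f(m')-f(m)$. There is a channel $R:\mathcal A_{[1,m']}\to\mathcal A_{[1,m]}$ with the following property.*

*Let $t\le T$ be a positive integer, let $W=[-7t,N]$, and let $M$ agree with $L$ on the bonds in $W$. Let $\rho$ be a state of $\mathcal A\otimes\mathcal B$ such that either*

*(a) $t=T$ and $\|\rho_W-\varrho_W\|\le\eta$, or*

*(b) $\rho$ is the product of $(\varrho P_{T-t}^{L,\Lambda})_W$ and a state of $\mathcal A_{W^c}\otimes\mathcal B$; in this case put $\eta=0$.*

*Then, for every $X$ supported in $(-\infty,m']$,*

$$|\rho P_t^M(X-RX)|\le C\big(\sqrt\Delta+\sqrt\eta+e^{-t/2}\big)\|X\|,$$

*where $C$ is an absolute constant.*

*Proof.* Take $R$ from (F2), with $A=[1,m]$ and $B=(m,m']$. By approximation, we may assume that $X$ has finite support and norm one, and that $M$ has finitely many terms.

By (2.1) and (3.1), the following changes cost $O(e^{-t})$. We delete the bonds to the right of $N$, so that $M=M^-+L^+$. We replace $P_t^M$ by the alternating product of $e^{hM^-}$ and $e^{hL^+}$. In case (b), we also replace $P_{T-t}^{L,\Lambda}$ by its alternating product.

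Now purify the restriction of $\rho$ to $\mathcal B$ and the finitely many relevant sites, and apply the isometries for $M^-$ and $L^+$ over a time $t$. In case (b), purify the factor on $W$ by a copy of the pure state reached at time $T-t$ in the construction of $\Omega$, and count its right ancillas as part of $G$. In both cases we obtain a pure state $\Omega'$ of $Z'G$, with the same system $G$ as before. The system $Z'$ consists of everything else, and includes $\mathcal B$ and the sites to the left of $1$.

Pull an observable of $G$ of norm one back through the last $t$ units of time. It evolves under the left bonds, with interruptions by channels that act only on $G$. Apply Lemma 2.2 with $J=(-\infty,1)$ and $r=7t$. In both constructions, the result is within $e^{-t}$ of one and the same observable, which acts on $W$ and on the right ancillas created before time $T-t$. The two expectations of this observable differ by at most $\eta$. Hence

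$$\|\Omega_G-\Omega'_G\|\le\eta+2e^{-t}.$$

Let $U$ be the isometry given by (F1). Since $U$ and $R$ act on different systems, $R(U^*XU)=U^*(RX)U$. Applying (F2) to $U^*XU$, we get

$$|\Omega'(X-RX)|\le2\sqrt\Delta+4(\eta+2e^{-t})^{1/2}.\qquad\square$$

Next we bound $f$, uniformly in $\varrho$.

**Lemma 3.2.** *Assume Hypothesis 1. For every $k\ge1$ there is $C_k$ such that, if $N$ is large and $T\ge N^a$, then*

$$f(N)\le C_kN^{a^k}.$$

*Proof.* *Step 1.* Let $t\le T$ be a positive integer and $I=[x,y]$ an interval with $I^{15t}\subset[1,N]$. Let $S$ consist of $Z$ and the sites in $[1,N]\setminus I^{15t}$. We claim that

$$\|\Omega_{SI}-\Omega_S\otimes\Omega_I\|\le C\big(\delta(|I|,t)+e^{-t}\big).\tag{3.2}$$

An observable of $SI$ does not involve the right ancillas. When pulled back, it evolves under $L^+$, with interruptions that do not act on the sites to the right of $1$. Apply Lemma 2.2, with $r=7t$, to the intervals $(x-15t,x)$ and $(y,y+15t)$. Up to an error $2e^{-t}$, the evolution over the last $t$ units of time becomes the tensor product of $P_t^{L,I^{7t}}$ and a channel on the remaining systems.

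In the norm $\|\cdot\|_I$, the first factor is within $\delta(|I|,t)+2e^{-t}$ of the scalar-valued map $EP_t$. So $\Omega_{SI}$ is within $\delta(|I|,t)+4e^{-t}$ of a product state, and (3.2) follows.

*Step 2.* Put $g_0=N$, $t_i=\lceil g_i^a\rceil$ and $g_{i+1}=15t_i$. Then $N^{a^i}\le g_i\le C_iN^{a^i}$, and $t_i\le T$ for large $N$.

We construct at most $2^i$ disjoint intervals of length at most $g_i$, called the gaps of level $i$. The only gap of level $0$ is $[1,N]$. Each gap of level $i$ is divided into its first $g_{i+1}$ sites, its last $g_{i+1}$ sites, and a middle interval, its core. The two end intervals are gaps of level $i+1$. If a gap is too short for this, its core is empty and we divide it into two halves.

If $I$ is a nonempty core of level $i$, then $I^{15t_i}$ is its gap, which meets no other core of level at most $i$. Let $U$ be the union of the cores of level less than $k$. Add these cores one at a time, in order of level, and use (3.2) and (2.2) each time. This shows that $\Omega_{ZU}$ is within $O(e^{-N^{c'}})$ of a product of a state of $Z$ and a state of $U$, for some $c'=c'(k)>0$.

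By the chain rule and (F3), $I(Z:U)\le1$ for large $N$. At most $2^kg_k$ sites of $[1,N]$ lie outside $U$, so

$$f(N)\le1+2^{k+1}g_k\log q.\qquad\square$$

## 4. The one-sided estimate

Write $F_y=E_{(y,\infty)}$. This is the projection onto the observables supported in $(-\infty,y]$. For a generator $M$, define

$$\alpha_M(m,t)=\sup_x\|(1-F_{x-m})P_t^M\|_{(-\infty,x]},$$

and let $\bar\alpha_M$ be the same quantity with left and right exchanged. Thus $\alpha_M(m,t)$ is small if the right end of every observable recedes by $m$ sites in time $t$. Since $E=E_{(0,\infty)}E_{(-\infty,n+1)}$, we have

$$\delta_M(n,t)\le\alpha_M(n,t)+\bar\alpha_M(n,t).\tag{4.1}$$

**Theorem 4.1.** *Assume Hypothesis 1. There are $\varepsilon,\gamma,C>0$ such that every generator $M$ with $|M-L|\le\varepsilon$ satisfies*

$$\alpha_M(m,t)+\bar\alpha_M(m,t)\le Ce^{\gamma(m-400t)},\qquad m,t\ge0.\tag{4.2}$$

*In particular, $M$ has a unique invariant state, and local expectations converge to it exponentially fast.*

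The numerical constants below have no special meaning, except that the speed in (4.2) must be large compared with the speed in Lemma 2.2. We call a pair $(u,t)$ of positive integers *good* for $M$ if

$$u\ge\max(t,220)\qquad\text{and}\qquad\alpha_M(202u,t)\le e^{-209}.$$

We shall use the following lemma, which is proved after the theorem.

**Lemma 4.2.** *If $(u,t)$ is good for $M$, then*

$$\alpha_M(m,s)\le2\exp\Big(208+\frac mu-\frac{200s}t\Big),\qquad m,s\ge0.$$

*Proof of Theorem 4.1.* Take $N$ large and $T=\lceil(3N)^a\rceil$. Let $\varrho$ be the restriction to $\Lambda$ of the state $EP_T$. Fix $k$ with $a+a^k<1$, and divide $[1,N/2]$ into intervals of length $900T$. By Lemma 3.2, there are $1\le m<m'\le N/2$ with $m'=m+900T$ and

$$f(m')-f(m)\le CN^{a+a^k-1}=o(1),\qquad N\to\infty.$$

Let $R$ be the corresponding channel from Lemma 3.1.

Suppose first that $M$ agrees with $L$ on the bonds in $[-2N,2N]$. For any state $\rho_0$, the state $\rho=\rho_0P_T^M$ satisfies, by (2.1) and (2.2),

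$$\|\rho_\Lambda-\varrho\|\le\delta(3N,T)+4e^{6T-N}=o(1).$$

So case (a) of Lemma 3.1 applies, whatever $\rho_0$ is. The norm of an operator is at most twice the supremum of the absolute values of its expectations. Therefore

$$\|P_{2T}^M(X-RX)\|=o(1),$$

uniformly in $M$ and in the observables $X$ of norm at most one supported in $(-\infty,m']$.

By (2.1), $P_{2T}^MRX$ is within $2e^{-2T}$ of an observable supported in $(-\infty,m+14T]$. Since $m+14T\le m'-808T$, we can fix $N$ so large that $4T\ge220$ and

$$\|(1-F_{m'-808T})P_{2T}^M\|_{(-\infty,m']}\le\tfrac12e^{-209}.\tag{4.3}$$

Now let $|M-L|\le\varepsilon$. Replacing the terms of $M$ in $[-2N,2N]$ by those of $L$ changes $P_{2T}^M$ by at most $8NT\varepsilon$ in norm. For small $\varepsilon$, (4.3) therefore holds with $e^{-209}$ on the right-hand side.

As $L$ is translation invariant, the same bound holds for every translate of $M$. Thus $(4T,2T)$ is good for $M$, and Lemma 4.2 gives the bound on $\alpha_M$ with $\gamma=1/(4T)$. The reflection of $L$ also satisfies Hypothesis 1, which gives the bound on $\bar\alpha_M$.

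An invariant state exists by the Markov–Kakutani theorem. Uniqueness and exponential convergence follow from (4.1). $\square$

*Proof of Lemma 4.2.* Let $X$ be supported in $(-\infty,x]$ with $\|X\|\le1$, and put $y_j=x+(7+j)u$. Write

$$P_t^MX=F_{x-202u}P_t^MX+(F_{y_0}-F_{x-202u})P_t^MX+\sum_{j\ge0}(F_{y_{j+1}}-F_{y_j})P_t^MX.$$

The first two terms have norms at most $1$ and $e^{-209}$. By (2.1), the $j$th term of the sum has norm at most $4e^{-(j+1)u}$.

Give an observable $Y$ supported in $(-\infty,y]$ the weight $e^{y/u}\|Y\|$. The total weight of this decomposition is at most

$$e^{x/u}\Big(2e^{-202}+4\sum_{j\ge0}e^{8+j-(j+1)u}\Big)\le e^{x/u-200}.$$

For a time shorter than $t$, we keep the first two terms together and obtain total weight at most $e^{x/u+8}$.

Iterating, we decompose $P_s^MX$ with total weight at most $\exp(x/u+8-200\lfloor s/t\rfloor)$. The map $1-F_{x-m}$ has norm at most $2$ and annihilates the terms with $y\le x-m$. Every other term has norm at most $e^{(m-x)/u}$ times its weight. $\square$

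## 5. The gap in the exponents

**Theorem 5.1.** *Assume Hypothesis 1. Then $z(L)=0$. Moreover, there is $\varepsilon>0$ such that $z(M)=0$ for every translation invariant generator $M$ with $|M-L|\le\varepsilon$.*

By Theorem 4.1, it suffices to show that a translation invariant generator satisfying (4.2) has exponent zero. In this section $L$ denotes such a generator, and $\alpha=\alpha_L$, $\bar\alpha=\bar\alpha_L$. Note that Lemma 3.1 did not use Hypothesis 1.

We use the construction of Section 3 with $N=30T$ and with $\varrho$ a product of pure states of single sites. Denote the resulting function by $f_T$. The proof of the next lemma is given in Section 5.2.

**Lemma 5.2.** *If $L$ satisfies (4.2), then $\sup_Tf_T(T)<\infty$.*

### 5.1. Proof of Theorem 5.1

Fix a large integer $K$ and put $j=\lceil4\log K\rceil$. By Lemma 5.2, the functions $f_T$ converge pointwise, along some sequence $T\to\infty$, to a bounded nondecreasing function. Hence there is $u_0=u_0(K)$ such that, for every $u\ge u_0$,

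$$f_T(2u)-f_T(u)\le K^{-4}\quad\text{for arbitrarily large }T.\tag{5.1}$$

*Step 1.* We show that if $(u,t)$ is good and $u\ge u_0$, then $(Ku,jt)$ is good. In this step $C$ denotes absolute constants.

Put $s=jt$ and choose $T\ge\max(s,2u)$ as in (5.1). Let $R$ be the channel of Lemma 3.1 for $m=u$ and $m'=2u$. Let $X$ be supported in $(-\infty,2u]$ with $\|X\|\le1$.

Given any state $\rho$, let $W=[-7s,N]$, and let $\rho'$ be the product of $(\varrho P_{T-s}^{L,\Lambda})_W$ and the restriction of $\rho$ to $\mathcal A_{W^c}\otimes\mathcal B$. Case (b) of Lemma 3.1 gives

$$|\rho'P_s(X-RX)|\le C(K^{-2}+e^{-s/2})\le CK^{-2}.$$

The states $\rho$ and $\rho'$ agree on the observables supported in $(-\infty,-7s-1]$. Since $s\le ju$, Lemma 4.2 yields

$$|(\rho-\rho')P_s(X-RX)|\le4\alpha(2u+7s+1,s)\le Ce^{-193j}\le CK^{-2}.$$

As $\rho$ is arbitrary,

$$\|P_s(X-RX)\|\le CK^{-2}.\tag{5.2}$$

The observable $RX$ has norm at most one, and its support ends $u$ sites further to the left. By translation invariance, we can apply (5.2) again with a translate of $R$ and the *same* time $s$.

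Repeat this $203K$ times. For every $X$ of norm at most one supported in $(-\infty,x]$, we find $X'$ of norm at most one, supported in $(-\infty,x-203Ku]$, such that $\|P_s(X-X')\|\le C/K$. Applying (2.1) to $X'$ with $r=Ku$, we obtain

$$\alpha(202Ku,s)\le C/K+4e^{(6j-K)u}.$$

If $K$ is larger than an absolute constant, the right-hand side is at most $e^{-209}$, and also $Ku\ge s$. So $(Ku,s)$ is good.

*Step 2.* By (4.2), the pair $(u,u)$ is good for some $u\ge u_0$. Therefore $(K^iu,j^iu)$ is good for every $i\ge0$. Given $n$, take the least $i$ with $K^iu\ge n$. Lemma 4.2 gives $\alpha(n,s)\le1/4$ for all $s\ge2j^iu$, and hence for all

$$s\ge C_K\,n^{\log j/\log K}.$$

The same argument applies to $\bar\alpha$. By (4.1),

$$z(L)\le\frac{\log\lceil4\log K\rceil}{\log K}.$$

Letting $K\to\infty$ completes the proof. $\square$

### 5.2. Proof of Lemma 5.2

For $1\le w\le T$, let $\kappa(w)$ be the distance of $\Omega_{Z[w,T]}$ from the products of a state of $Z$ and a state of $[w,T]$. By the chain rule and (F3),

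$$f_T(T)=\sum_{w=1}^TI\big(Z:\{w\}\mid(w,T]\big)\le C\sum_{w=1}^T\kappa(w)^{1/2}.$$

It is thus enough to prove that $\kappa(w)\le Ce^{-cw}$ for $w\ge40$, with constants independent of $T$.

Put $t_k=2^k\lfloor w/40\rfloor$. Going backward from time $T$, divide $[0,T]$ into pieces of lengths $t_0,t_1,\dots$, where the last piece may be shorter. The numbers $t_k$ that occur add up to at most $3T$, so

$$y_k:=T+7(t_0+\dots+t_{k-1})\le22T<N.$$

We show by induction that the pull-back of the observables of $Z[w,T]$ through $k$ full pieces is close to a product of channels $\Phi_k\otimes\Psi_k$. Here $\Phi_k$ takes the observables of $Z$ to those of $Z$ and $[1,20t_k]$, and $\Psi_k$ takes $\mathcal A_{[w,T]}$ into $\mathcal A_{[40t_k,y_k]}$. For $k=0$ both are inclusions.

If $40t_k>y_k$, then $\Psi_k$ is scalar-valued. The approximating state is then a product, and we stop.

Otherwise, apply Lemma 2.2 on the next piece, with $r=7t_k$, to the intervals $(20t_k,40t_k)$ and $(y_k,\infty)$. At a cost $2e^{-t_k}$, the evolution splits into two factors. The left one acts on $Z$ and $[1,27t_k]$, and $27t_k\le20t_{k+1}$. The right one is the semigroup of $L$ restricted to $[33t_k,y_{k+1}]$.

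If this is the last piece, we obtain a product state, because $\varrho$ is a pure product state. If it is not, we compose the right factor with $E_{(-\infty,80t_k)}$. By (2.1) and (4.2), this costs at most

$$\bar\alpha(40t_k,t_k)+4e^{-t_k}\le Ce^{-ct_k}.$$

Since $80t_k=40t_{k+1}$, the induction step is complete.

Adding the errors, we get $\kappa(w)\le C\sum_ke^{-ct_k}\le Ce^{-c'w}$. $\square$

## 6. Logarithmic mixing for irreducible dynamics

Let $Q_t^n$ be the semigroup with the same local terms as $L$ on the ring $\mathbb Z/n\mathbb Z$. Let $\tau_\circ(n)$ be the least positive integer $t$ with $\|(1-E)Q_t^n\|\le1/2$. Lemma 2.2 holds on the ring, with $J$ an arc, and gives

$$\delta(m,t)\le\|(1-E)Q_t^n\|+8e^{6t-r},\qquad n>m+2r.\tag{6.1}$$

The norm on the right is submultiplicative in $t$. Hence $\tau_\circ(n)=O(n^b)$ with $b<1$ implies Hypothesis 1.

**Theorem 6.1.** *Assume Hypotheses 1 and 2. There is $\beta>0$ such that, for all large $n$,*

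$$\|(1-E)Q_t^n\|\le8ne^{-\beta t},\qquad t\ge0.\tag{6.2}$$

*Consequently, under Hypothesis 2 alone, either both $\tau(n)$ and $\tau_\circ(n)$ are $O(\log n)$, or neither is $O(n^b)$ for any $b<1$.*

Hypothesis 2 enters only through the next lemma, which we prove at the end.

**Lemma 6.2.** *Assume Hypothesis 2. For every finite interval $J$ there are $h>0$ and $p\in(0,1)$ such that, for all large $n$ and every Hermitian functional $\sigma$ on the observables of the ring,*

$$\|\sigma E_J\|\le\tfrac12\|\sigma\|\quad\Longrightarrow\quad\|\sigma Q_h^n\|\le(1-p)\|\sigma\|.$$

*Proof of Theorem 6.1.* Put $t_k=2^k$, and let $J_k$ be the image of $[-8t_k,8t_k]$ in the ring. If $X$ is trivial on $J_k$, then

$$\|(1-E_{J_{k+1}})Q_{t_k}^nX\|\le Ce^{-ct_k}\|X\|,\tag{6.3}$$

with $C$ and $c\in(0,1]$ independent of $n$ and $k$. This is obvious if $J_k$ is the whole ring. Otherwise, by Lemma 2.2, we may cut the ring near $0$ and replace its evolution by that of the line, at a cost $O(e^{-t_k})$. We then apply (4.2), with $m=8t_k$, at both ends of the support of $X$.

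Let $\sigma$ be a nonzero Hermitian functional with $\sigma E_{\{0\}}=0$, and set

$$g(t)=\|\sigma Q_t^n\|,\qquad v_k(t)=\|\sigma Q_t^nE_{J_k}\|.$$

The function $g$ is continuous and nonincreasing. For $t\ge t_k$, (6.3) gives

$$v_k(t)\le v_{k+1}(t-t_k)+Ce^{-ct_k}g(t-t_k).$$

For $t<t_k$, Lemma 2.2 gives $v_k(t)\le e^{-t_k}g(0)$. Iterating,

$$v_k(t)\le C\sum_{l\ge k}e^{-ct_l}g\big((t-2t_l)^+\big).\tag{6.4}$$

Fix $k$ with $C\sum_{l\ge k}e^{-ct_l/2}\le1/4$, and take $h,p$ from Lemma 6.2 for $J=J_k$. Choose $0<\beta\le c/4$ such that $e^{\beta h}<\min\{2,(1-p)^{-1}\}$.

Let $\Theta$ be the maximum of $e^{\beta t}g(t)$ over an interval $[0,\bar t\,]$, attained at $t^*$. Suppose that $t^*\ge h$, and put $t=t^*-h$. By (6.4),

$$v_k(t)\le\tfrac14\Theta e^{-\beta t}\le\tfrac12g(t^*)\le\tfrac12g(t).$$

Lemma 6.2 now gives $\Theta\le(1-p)e^{\beta h}\Theta<\Theta$, a contradiction. So $t^*<h$, and $g(t)\le2e^{-\beta t}g(0)$ for all $t$.

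Taking $\sigma=\rho(1-E_{\{0\}})$ for an arbitrary state $\rho$, we get $\|(1-E_{\{0\}})Q_t^n\|\le8e^{-\beta t}$. The same holds at every site, and a telescoping sum over the sites gives (6.2). The bound $\tau(n)=O(\log n)$ follows from (6.1). $\square$

*Proof of Lemma 6.2.* Identify functionals with matrices, and let completely positive maps act on them. Assume $\|\sigma\|_1=1$, and let $\sigma_\pm$ be the positive and negative parts of $\sigma$. For a completely positive map $\Gamma$, put

$$D(\Gamma)=\operatorname{tr}\Gamma(|\sigma|)-\|\Gamma(\sigma)\|_1.$$

This quantity is nonnegative, superadditive, positively homogeneous and $2$-Lipschitz in $\Gamma$. It does not decrease if $\Gamma$ is followed by a trace preserving completely positive map. All constants below are independent of $n$, $\mathcal B$ and $\sigma$.

*Step 1.* Take $I$ from Hypothesis 2, and let $\mathcal J(\sigma)=\sum V_{x,j}\sigma V_{x,j}^*$, the sum being over the bonds in $I$. For some $k_0$, the Kraus operators of $\Gamma=\sum_{k=0}^{k_0}\mathcal J^k$ span $\mathcal N_I$. We show that $D(\Gamma)\ge c>0$. This is a quantitative form of the confusability criterion in [7].

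If $\Pi$ is the positive spectral projection of $\Gamma(\sigma)$, then

$$D(\Gamma)=2\operatorname{tr}(1-\Pi)\Gamma(\sigma_+)+2\operatorname{tr}\Pi\,\Gamma(\sigma_-).$$

Let $V,W$ be Kraus operators of $\Gamma$. Inserting $\Pi+(1-\Pi)$ between $V^*$ and $W$ and using the Cauchy–Schwarz inequality, we find

$$\|\sigma_+^{1/2}V^*W\sigma_-^{1/2}\|_1\le CD(\Gamma)^{1/2}.$$

By Hypothesis 2, the same bound holds with any unitary of $\mathcal A_J$ in place of $V^*W$.

The map $E_J$ is an average of conjugations by finitely many such unitaries $U_i$. Hence the matrices $A_\pm=E_J(\sigma_\pm)$ satisfy

$$\|A_+^{1/2}A_-^{1/2}\|_1\le\sum_{i,i'}\|\sigma_+^{1/2}U_i^*U_{i'}\sigma_-^{1/2}\|_1\le CD(\Gamma)^{1/2}.$$

On the other hand, the Powers–Størmer inequality gives

$$\tfrac12\ge\|A_+-A_-\|_1\ge1-2\|A_+^{1/2}A_-^{1/2}\|_1.$$

Together these prove that $D(\Gamma)\ge c$.

*Step 2.* Let $\mathcal G$ be the generator of the ring acting on matrices, and let $\mathcal G'$ be the sum of its terms on bonds disjoint from $I$. The semigroup generated by $\mathcal G-\mathcal J$ is completely positive. So the Dyson expansion in powers of $\mathcal J$, written $e^{h\mathcal G}=\sum_k\mathcal D_k$, has completely positive terms.

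Since $\mathcal G'$ commutes with $\mathcal J$ and $\|\mathcal G-\mathcal J-\mathcal G'\|\le C$, for $h\le1$ the map

$$\Psi=\sum_{k=0}^{k_0}k!\,h^{-k}\mathcal D_k$$

is within $Ch$ of $e^{h\mathcal G'}\Gamma$. Thus $D(\Psi)\ge c-Ch$. The map $e^{h\mathcal G}-(h^{k_0}/k_0!)\Psi$ is completely positive, and therefore

$$1-\|\sigma Q_h^n\|=D(e^{h\mathcal G})\ge\frac{h^{k_0}}{k_0!}(c-Ch).$$

The right-hand side is positive for small $h$. $\square$
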